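\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Perm}{Perm}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\CK}{\mathcal K}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\IC}{\mathit{IC}}

\title{Parabolic Lusztig varieties need not be $h$-positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
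We compute the symmetric group action on the intersection cohomology of every parabolic Lusztig variety of point--hyperplane flags in $\C^n$. For $n\ge4$, exactly $\binom n2-6$ of these $n(n-1)$ varieties fail to be $h$-positive. This disproves the parabolic extension of Haiman's conjecture proposed by Abreu and Nigro. Further, we show that the extension fails on every partial flag variety with an interior step of size at least three, and that the intersection cohomology need not be a permutation representation of any kind.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\in GL_n(\C)$ be regular semisimple and let $w\in S_n$. The Lusztig variety $\CY_w(X)$ consists of the complete flags $F$ whose relative position with $XF$ is at most $w$. The symmetric group acts on its intersection cohomology by monodromy. A theorem of Lusztig \cite{LusV} (see also \cite{ANgeo}) says that the graded Frobenius character of this action records the values of the irreducible Hecke algebra characters at the Kazhdan--Lusztig element of $w$. In these terms, Haiman \cite{Hai} conjectured that the character is \emph{$h$-positive}: its coefficients in the basis of complete symmetric functions $h_\lambda$ lie in $\mathbb N[q]$.

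For codominant $w$ this is the positivity conjecture of Shareshian and Wachs, proved at $q=1$ by Hikita \cite{Hik} and in general in \cite{OAI}. For arbitrary $w$, McNulty proved Haiman's conjecture for hooks $\lambda$ \cite{McNhook} and verified it for $n\le10$ \cite{McNten}.

Abreu and Nigro \cite{AN} approach the problem by pushing forward to a partial flag variety $\Fl_J$, where $J\subset\{1,\dots,n-1\}$ lists the dimensions that are forgotten. The supports that arise are the \emph{parabolic Lusztig varieties} $\CY_{w,J}(X)$, which go back to Lusztig \cite{LusP}. Abreu and Nigro found that $h$-positivity can fail with coefficients in a nonconstant local system \cite[Example 1.5]{AN}. For constant coefficients they made the following conjecture.

\begin{conj}[{\cite[Conjecture 8.1]{AN}}]\label{conj:AN}
The graded Frobenius character of $\IH^*(\CY_{w,J}(X))$ is $h$-positive for all $w$ and $J$.
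\end{conj}

The purpose of this paper is to disprove this conjecture.

\subsection{Point--hyperplane flags}

Take $J=\{2,\dots,n-2\}$. A point of $\Fl_J$ is a line spanned by a vector $v$, together with a hyperplane $\ker\xi$ that contains it. For $i,j\ge1$ with $i+j\le n$ we put
\[
Y^{i,j}(X)=\{([v],[\xi])\ :\ \xi X^kv=0\text{ for }-j<k<i\}.
\]
We write $[k]=1+q+\dots+q^{k-1}$, and we abbreviate $\ch Y=\sum_k q^k\ch\IH^{2k}(Y)$.

\begin{thm}\label{thm:main}
Let $n\ge4$ and $J=\{2,\dots,n-2\}$. The $Y^{i,j}(X)$ are parabolic Lusztig varieties. Put $r=i+j-1$. If $r\ge4$, then the coefficient of $h_{n-2,1,1}$ in $\ch Y^{i,j}(X)$ is
\[
-q^{\,n-r+1}\,[r-3].
\]
All other parabolic Lusztig varieties in $\Fl_J$ are $h$-positive. In particular, Conjecture \ref{conj:AN} is false for every $n\ge5$, even at $q=1$.
\end{thm}

The negative coefficient occurs at a hook, so the theorem of \cite{McNhook} has no parabolic analogue either. The failure propagates to other partial flag varieties.

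\begin{thm}\label{thm:other}
Let $\Fl_J$ parametrize flags with successive quotients of dimensions $n_1,\dots,n_t$. If $n_u\ge3$ for some $1<u<t$, then $\Fl_J$ contains a parabolic Lusztig variety that is not $h$-positive.
\end{thm}

\subsection{The character formula}

Both theorems follow from a closed formula. Let $\Lambda_m$ be the group of symmetric functions of degree $m$. We work in the ring $\prod_m\Lambda_m[q^{\pm1}]$, and we write $(f)_m$ for the component of $f$ in $\Lambda_m[q^{\pm1}]$. For $d\ge1$ define
\[
H=\sum_{k\ge0}h_k,\qquad H_q=\sum_{k\ge0}q^kh_k,\qquad \Pi=\sum_{k\ge1}[k]h_k,\qquad N_d=q^d\sum_{k>d}[k-d]h_k .
\]
Call a term in $q^i\Lambda_m$ \emph{$d$-low} if $2i<m+d$. Let $K_d$ be the sum of the $d$-low terms of
\[
\frac{(1-q)N_d}{H\,H_q}.
\]

\begin{thm}\label{thm:formula}
Let $r=i+j-1$ and $d=n-r$. Then $Y^{i,j}(X)$ has no odd intersection cohomology, and
\[
\ch Y^{i,j}(X)=[n][d]\,h_n+\Bigl(\frac{\Pi N_d}{H}+\Pi^2K_d\Bigr)_n .
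\]
\end{thm}

The proof determines the stalks of the intersection complex from Poincar\'e duality and a degree bound. This method is due to Kazhdan and Lusztig \cite{KL}. It also underlies Stanley's toric $g$-polynomials \cite{StaG} and the work of Proudfoot and Webster on hypertoric varieties \cite{PW}. For our varieties the equivariant recursion can be solved in closed form.

\subsection{Permutation bases}

An $h$-positive representation has a permutation basis whose stabilizers are Young subgroups. One could try to repair Conjecture \ref{conj:AN} by allowing arbitrary stabilizers and forgetting the grading. This does not help.

\begin{thm}\label{thm:perm}
The total intersection cohomology of $Y^{i,j}(X)$ is not a permutation representation of $S_n$ in either of the following cases:
\begin{enumerate}
\item[(a)] $r=4$ and $n\ge29$;
\item[(b)] $r=8$ and $n=9$.
\end{enumerate}
\end{thm}

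The variety in (b) is the toric variety of the convex hull of the roots of $A_8$. By contrast, the cohomology of the toric variety of Weyl chambers is always a permutation representation, by Stembridge \cite{Ste} and Dolgachev--Lunts \cite{DL}.

\begin{rem}
Our results do not decide Haiman's conjecture, which is the case $J=\emptyset$ of Conjecture \ref{conj:AN}. They also do not decide the case of Grassmannians, or \cite[Conjecture 1.8]{AN}, which concerns flags $F_1\subset F_2\subset\dots\subset F_k$.
\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:varieties} classifies the parabolic Lusztig varieties of point--hyperplane flags and describes their singularities. Section \ref{sec:characters} contains the proof of Theorem \ref{thm:formula}. We deduce Theorems \ref{thm:main} and \ref{thm:other} in Section \ref{sec:positivity}, and Theorem \ref{thm:perm} in Section \ref{sec:perm}. The appendix collects the facts from Hodge theory that we need.

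\section{Parabolic Lusztig varieties}\label{sec:varieties}

\subsection{Supports and monodromy}

All families below are taken over the set $G^{rs}$ of regular semisimple elements of $GL_n(\C)$. The varieties $\CY_w(X)$ are the fibers of an irreducible closed subvariety $\CY_w\subset G^{rs}\times\Fl$. Similarly, the $\CY_{w,J}(X)$ are the fibers of irreducible closed subvarieties $\CY_{w,J}\subset G^{rs}\times\Fl_J$, indexed by the minimal coset representatives ${}^JS_n$. Let $f\colon G^{rs}\times\Fl\to G^{rs}\times\Fl_J$ be the projection. We use one result about these varieties.

\begin{thm}[{\cite{LusP}, \cite[Section 1]{AN}}]\label{thm:supports}
For every $w\in S_n$, the complex $f_*\IC(\CY_w)$ is a direct sum of shifted intersection complexes of local systems, each with support $\CY_{z,J}$ for some $z\in{}^JS_n$.
\end{thm}

\begin{cor}\label{cor:image}
For every $w\in S_n$, the image $f(\CY_w)$ is a parabolic Lusztig variety.
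\end{cor}

\begin{proof}
The image is the support of $f_*\IC(\CY_w)$, so it is a finite union of varieties $\CY_{z,J}$. Being irreducible, it is one of them.
\end{proof}

Let $\CC_n$ be the space of tuples $x=(x_1,\dots,x_n)$ of distinct nonzero complex numbers, viewed as diagonal matrices. The restriction of any of our families to $\CC_n$ is $S_n$-equivariant, with $S_n$ acting by permutation matrices. The intersection cohomology of the fibers therefore descends to $\CC_n/S_n$. Its monodromy there is the action of $S_n$ in Conjecture \ref{conj:AN}.

\subsection{Intersections of bilinear forms}

\begin{defi}
Let $1\le d<n$ and $r=n-d$. We define $M_{n,d}\to\CC_n$ to be the family with fibers
\[
\Bigl\{(v,\xi)\in\C^n\times\C^n\ :\ \sum_{s=1}^n g(x_s)\,v_s\xi_s=0\ \text{ for all polynomials $g$ of degree}<r\Bigr\}.
\]
Let $M^\circ_{n,d}$ be the open subset where $v\ne0$ and $\xi\ne0$, and let $Y_{n,d}\subset\CC_n\times\PP^{n-1}\times\PP^{n-1}$ be its quotient by $(\C^*)^2$. For disjoint $A,B\subset\{1,\dots,n\}$, let $O_{A,B}\subset M_{n,d}$ be the locus where $v$ has support $A$ and $\xi$ has support $B$.
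\end{defi}

The substitution $\xi_s\mapsto x_s^{1-j}\xi_s$ is $S_n$-equivariant. It identifies the family $Y^{i,j}$ over $\CC_n$ with $Y_{n,d}$, where $d=n-i-j+1$.

\begin{lem}\label{lem:geometry}
The family $M_{n,d}$ has the following properties.
\begin{enumerate}
\item[(a)] The locus where $v$ has support $S$ is a vector bundle of rank $\max(n-|S|,d)$ over $\CC_n\times(\C^*)^S$.
\item[(b)] The fibers are irreducible of dimension $n+d$.
\item[(c)] The family is smooth outside the strata $O_{A,B}$ with $|A|+|B|<r$.
\item[(d)] Suppose that $|A|+|B|<r$. Let $C$ be the complement of $A\cup B$ and let $m=|C|$, so that $m>d$. The open subset where $v_s\ne0$ for all $s\in A$ and $\xi_s\ne0$ for all $s\in B$ is isomorphic to
\[
(\C^*)^A\times(\C^*)^B\times\bigl(\CC_n\times_{\CC_m}M_{m,d}\bigr),
\]
where $\CC_n\to\CC_m$ remembers the coordinates in $C$. The isomorphism is equivariant for $S_A\times S_B\times S_C$, and $O_{A,B}$ corresponds to the zero section of $M_{m,d}$.
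\end{enumerate}
\end{lem}

\begin{proof}
Any $k$ columns of the $r\times n$ Vandermonde matrix have rank $\min(k,r)$. For fixed $v$ with support $S$, the equations are thus linear in $\xi$ of rank $\min(|S|,r)$. This proves (a).

The locus in (a) has relative dimension $\max(n,|S|+d)$, which is less than $n+d$ unless $|S|=n$. Every component of a fiber has dimension at least $2n-r=n+d$. This proves (b).

Let $k$ be the size of the union of the supports of $v$ and $\xi$. The Jacobian of the $r$ equations with respect to $(v,\xi)$ has rank $\min(k,r)$, so the family is smooth where $k\ge r$. If $k<r$, the equations force $v_s\xi_s=0$ for all $s$, so the supports are disjoint. This proves (c).

For (d), let $P(z)=\prod_{s\in A\cup B}(z-x_s)$, and let $L_s$ for $s\in A\cup B$ be the Lagrange interpolation polynomials for the roots of $P$. The polynomials of degree less than $r$ are spanned by the $L_s$ and by the products $Pg$ with $\deg g<m-d$. The equation for $L_s$ reads
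\[
v_s\xi_s=-\sum_{t\in C}L_s(x_t)\,v_t\xi_t .
\]
On our open subset it determines $\xi_s$ if $s\in A$, and $v_s$ if $s\in B$. The remaining equations say that $(v_t,P(x_t)\xi_t)_{t\in C}$ is a point of $M_{m,d}$.
\end{proof}

\begin{exa}\label{exa:toric}
Let $d=1$. The equations say that $v_s\xi_s\prod_{t\ne s}(x_s-x_t)$ is independent of $s$. After an equivariant rescaling of $\xi$, the family $Y_{n,1}$ becomes constant with fiber
\[
\{v_1\xi_1=\dots=v_n\xi_n\}\subset\PP^{n-1}\times\PP^{n-1},
\]
and $S_n$ acts by permuting coordinates. This fiber is the closure of the torus $\{([t],[t^{-1}])\}$, so it is the toric variety of the convex hull of the roots $e_s-e_t$. It is resolved equivariantly by the permutohedral variety $\Perm_n$.
\end{exa}

\subsection{The classification}

For $a,b\ge1$ with $a+b\le n$ and diagonal $X$, let $Z^{a,b}(X)$ be the union of the products of coordinate subspaces $\PP(\C^A)\times\PP(\C^B)$, over all disjoint $A,B$ with $|A|=a$ and $|B|=b$. We extend this definition to $G^{rs}$ by conjugation.

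\begin{prop}\label{prop:list}
For $J=\{2,\dots,n-2\}$, the parabolic Lusztig varieties are precisely the $Y^{i,j}$ and the $Z^{a,b}$.
\end{prop}

\begin{proof}
Let $w$ be the longest element of $S_a\times S_{n-a-b}\times S_b$. Then $\CY_w(X)$ consists of the flags for which $F_a$ and $F_{n-b}$ are $X$-stable. Its image is $Z^{a,b}(X)$, so Corollary \ref{cor:image} applies.

Next, let $\mathcal W$ be the set of pairs $(X,F)$ such that
\[
XF_s\subset F_{s+1}\quad(1\le s<i),\qquad X^{-1}F_{n-s-1}\subset F_{n-s}\quad(1\le s<j).
\]
These conditions are closed and depend only on the relative position of $F$ and $XF$. Hence $\mathcal W$ is a finite union of varieties $\CY_w$. If $(X,F)\in\mathcal W$, $0\le k<i$ and $0\le l<j$, then
\[
X^{k-l}F_1\subset X^{-l}F_i\subset X^{-l}F_{n-j}\subset F_{n-1}.
\]
So $f(\mathcal W)\subset Y^{i,j}$.

Conversely, let $X$ be diagonal. At a general point of $Y^{i,j}(X)$ both $v$ and $\xi$ have full support. Indeed, the kernel of the $r\times n$ Vandermonde matrix lies in no coordinate hyperplane, because $r<n$. At such a point put
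\[
F_s=\langle v,Xv,\dots,X^{s-1}v\rangle\quad(s\le i),\qquad
F_{n-s}=\bigcap_{l=0}^{s-1}\ker(\xi X^{-l})\quad(s\le j).
\]
These subspaces have the indicated dimensions, and the equations of $Y^{i,j}(X)$ say that $F_i\subset F_{n-j}$. Any completion to a full flag lies in $\mathcal W$. Since $f$ is proper, $f(\mathcal W)=Y^{i,j}$. This family is irreducible by Lemma \ref{lem:geometry}(b). It therefore equals $f(\CY_w)$ for some $w$, and Corollary \ref{cor:image} applies again.

Finally, the families we have found are distinct. The components of $Z^{a,b}(X)$ determine $(a,b)$, and they contain no point at which $v$ has full support. On $Y^{i,j}(X)$ the vectors $(v_s\xi_s)_s$ fill the annihilator of the vectors $(x_s^k)_s$ with $-j<k<i$. For general $x$ any $n$ vectors $(x_s^k)_s$ with distinct exponents from a given finite range are independent, so this annihilator determines $(i,j)$. We have exhibited $2\binom n2=|{}^JS_n|$ parabolic Lusztig varieties, so there are no others.
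\end{proof}

\section{Stalks and characters}\label{sec:characters}

In this section we prove Theorem \ref{thm:formula}. We fix $d$ and omit it from the notation.

We use the class $\cl(Z,\mathcal F)\in\CK_n$ of an $S_n$-equivariant family $Z\to\CC_n$ with coefficients in $\mathcal F$, defined in the appendix. The group $\CK_n$ is graded by weight and contains $\Lambda_n[q^{\pm1}]$, with $q$ in weight $2$. The properties (A1)--(A4) quoted below are listed there.

\subsection{Tori and cones}

Let $R_k\in\Lambda_k[q]$ be the class of the torus $(\C^*)^k$, and let $R=\sum_{k\ge0}R_k$. Stratify $\C^k$ by supports. By (A1) and induction on $k$, the class $R_k$ does lie in $\Lambda_k[q]$, and $H_q=RH$. Thus
\begin{equation}\label{eq:R}
R=\frac{H_q}{H}=1+(q-1)\frac{\Pi}{H}.
\end{equation}

\begin{lem}\label{lem:cone}
For $n>d$ we have $\cl(M_n)=q^{n+d}h_n+(q-1)(RN)_n$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:geometry}(a), we have $\cl(M_n)=\sum_kq^{\max(k,d)}h_kR_{n-k}$. Now subtract the identity $q^{n+d}h_n=\sum_kq^dh_kR_{n-k}$, and use $(q-1)N=\sum_{k>d}(q^k-q^d)h_k$.
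\end{proof}

\subsection{The stalks}

For $m>d$, let $g_m\in\CK_m$ be the class of the restriction of $\IC(M_m)$ to the zero section. The constant sheaf on the zero section has class $h_m$. We record the difference by
\[
D_m=g_m-h_m\quad(m>d),\qquad D_m=0\quad(m\le d),\qquad D=\sum_mD_m .
\]

\begin{prop}\label{prop:stalks}
Each $D_m$ lies in $\Lambda_m[q]$, and $D=H^2K$.
\end{prop}

\begin{proof}
Let $n>d$, and assume by induction that $D_m\in\Lambda_m[q]$ for $m<n$. By Lemma \ref{lem:geometry}(c), the intersection complex of $M_n$ is the constant sheaf away from the strata $O_{A,B}$ with $m=n-|A|-|B|>d$. By Lemma \ref{lem:geometry}(d), its restriction to such a stratum is the pullback of the stalk complex of $M_m$. So (A1) gives
\[
\cl(M_n,\IC)=\cl(M_n)+D_n+\sum_{\substack{a+b+m=n\\ m<n}}R_aR_bD_m .
\]
The fibers of $M_n$ are cones of dimension $n+d$. By (A3), the left side is $q^{n+d}g_n^\vee$. Hence
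\begin{equation}\label{eq:duality}
q^{n+d}g_n^\vee-g_n=\cl(M_n)-h_n+\sum_{\substack{a+b+m=n\\ m<n}}R_aR_bD_m\ \in\ \Lambda_n[q].
\end{equation}
By (A2), all weights of $g_n$ are less than $n+d$. All weights of $q^{n+d}g_n^\vee$ are then greater than $n+d$. So $-g_n$ is the part of the right side of \eqref{eq:duality} of weight less than $n+d$. This shows that $D_n$ lies in $\Lambda_n[q]$ and is $d$-low.

It remains to solve the recursion. Let $\iota$ be the ring involution that sends $q^iu$ to $q^{m-i}u$ for $u\in\Lambda_m$. It exchanges $H$ and $H_q$. We have $q^{n+d}g_n^\vee=q^{n+d}h_n+q^d\iota(D_n)$. By Lemma \ref{lem:cone}, the equations \eqref{eq:duality} combine to
\[
q^d\iota(D)-R^2D=(q-1)RN .
\]
In degrees at most $d$ both sides vanish. Put $K'=D/H^2$ and divide by $-H_q^2$. Using \eqref{eq:R}, we get
\[
K'-q^d\iota(K')=\frac{(1-q)N}{H\,H_q}.
\]
Multiplication by $H^{-1}$ preserves $d$-low series, so $K'$ is $d$-low. The map $q^d\iota$ sends $q^i\Lambda_m$ to $q^{m+d-i}\Lambda_m$, so $q^d\iota(K')$ has no $d$-low terms. Therefore $K'$ is the $d$-low part of the right side, which is $K$.
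\end{proof}

\begin{exa}\label{exa:stalks}
The first two components of $K$ are
\[
(K)_{d+1}=q^dh_{d+1},\qquad (K)_{d+2}=q^d(h_{d+2}-h_{d+1}h_1).
\]
For $d=1$ this gives $g_2=(1+q)h_2$, the stalk at the vertex of the quadric cone $v_1\xi_1=v_2\xi_2$.
\end{exa}

\subsection{The projective varieties}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The complement of $M_n^\circ$ in $M_n$ is the union of $\{v=0\}$ and $\{\xi=0\}$, which has class $(2q^n-1)h_n$. By Lemma \ref{lem:cone} and \eqref{eq:R},
\begin{align*}
\cl(M_n^\circ)&=(q^{n+d}-2q^n+1)h_n+(q^n-q^d)h_n+(q-1)^2\Bigl(\frac{\Pi N}{H}\Bigr)_n\\
&=(q-1)^2\Bigl([n][d]h_n+\Bigl(\frac{\Pi N}{H}\Bigr)_n\Bigr).
\end{align*}
The strata $O_{A,B}$ contained in $M_n^\circ$ are those with $A$ and $B$ nonempty. As in the proof of Proposition \ref{prop:stalks}, we obtain
\[
\cl(M_n^\circ,\IC)-\cl(M_n^\circ)=\bigl((R-1)^2D\bigr)_n=(q-1)^2(\Pi^2K)_n .
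\]

The map $M_n^\circ\to Y_n$ is the fiber product of the complements of the zero sections in two equivariant line bundles. It is smooth, so the intersection complex of $Y_n$ pulls back to that of $M_n^\circ$. By (A1), we have $\cl(M_n^\circ,\IC)=(q-1)^2\cl(Y_n,\IC)$. Multiplication by $q-1$ is injective on $\CK_n$, so
\[
\cl(Y_n,\IC)=[n][d]h_n+\Bigl(\frac{\Pi N}{H}+\Pi^2K\Bigr)_n .
\]
The family $Y_n$ is projective over $\CC_n$, and the theorem follows from (A4).
\end{proof}

\section{Failure of positivity}\label{sec:positivity}

\subsection{Coefficients with three parts}

Recall that the $h_k$ with $k\ge1$ are algebraically independent. We can therefore sort the terms of Theorem \ref{thm:formula} by their number of factors $h_k$.

\begin{lem}\label{lem:three}
Let $\lambda\vdash n$ have three parts. The coefficient of $h_\lambda$ in $\ch Y_{n,d}$ is
\[
q^d\sum[a]\bigl([b]-[c-d]\bigr),
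\]
summed over the distinct rearrangements $(a,b,c)$ of $\lambda$ with $c>d$.
\end{lem}

\begin{proof}
The series $\Pi$ and $N_d$ are linear in the $h_k$, and $H^{-1}=1-\sum_{b\ge1}h_b+\cdots$. So the terms of $\Pi N_d/H$ with three factors are $-q^d\sum[a][c-d]h_ah_bh_c$, summed over $a,b\ge1$ and $c>d$.

The series $K_d$ has no constant term. Its linear part is the $d$-low part of $\sum_{c>d}(q^d-q^c)h_c$. Since $2d<c+d<2c$, this is
\begin{equation}\label{eq:linear}
q^d\sum_{c>d}h_c .
\end{equation}
So the terms of $\Pi^2K_d$ with three factors are $q^d\sum[a][b]h_ah_bh_c$, over the same range.
\end{proof}

\begin{exa}\label{exa:small}
The first three components of $\Pi/H$ are
\[
h_1,\qquad [2]h_2-h_1^2,\qquad [3]h_3-(2+q)h_2h_1+h_1^3 .
\]
Together with Example \ref{exa:stalks}, they determine $\ch Y_{n,n-r}$ for $r\le4$:
\begin{align*}
r=1:\quad&[n][n-1]h_n,\\
r=2:\quad&[n][n-2]h_n+q^{n-2}h_{n-1}h_1,\\
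r=3:\quad&[n][n-3]h_n+q^{n-3}[2]\,(h_{n-1}h_1+h_{n-2}h_2),\\
r=4:\quad&[n][n-4]h_n+q^{n-4}\bigl([3]h_{n-1}h_1+[2]^2h_{n-2}h_2+[3]h_{n-3}h_3\bigr)\\
&\qquad+q^{n-3}\bigl(h_{n-3}h_2h_1-h_{n-2}h_1^2\bigr).
\end{align*}
\end{exa}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The parabolic Lusztig varieties in $\Fl_J$ are listed in Proposition \ref{prop:list}. The intersection cohomology of $Z^{a,b}(X)$ is the direct sum of the cohomologies of its components. So $\ch Z^{a,b}(X)=[a][b]h_ah_bh_{n-a-b}$, which is $h$-positive. The $Y^{i,j}(X)$ with $r\le3$ are $h$-positive by Example \ref{exa:small}.

Suppose that $r\ge4$, and apply Lemma \ref{lem:three} to $\lambda=(n-2,1,1)$. Since $1\le d=n-r<n-2$, only $(a,b,c)=(1,1,n-2)$ contributes. The coefficient is
\[
q^d(1-[r-2])=-q^{d+1}[r-3].\qedhere
\]
\end{proof}

There are $r$ pairs $(i,j)$ with a given value of $r$. The number of counterexamples in $\Fl_J$ is thus $4+5+\dots+(n-1)=\binom n2-6$.

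\begin{exa}
Our smallest counterexample is the toric fourfold $Y_{5,1}$, for which
\[
\ch Y_{5,1}=[5]h_5+(q+q^2+q^3)h_{4,1}+(2q+3q^2+2q^3)h_{3,2}+q^2h_{2,2,1}-q^2h_{3,1,1}.
\]
This can be confirmed without Theorem \ref{thm:formula}. By the formula of Procesi and Stanley \cite{Pro,StaL},
\begin{equation}\label{eq:perm}
\sum_{n\ge0}\ch\Perm_n=\frac{H}{1-\sum_{k\ge2}q[k-1]h_k}.
\end{equation}
For $n=5$ this gives the first four terms of $\ch Y_{5,1}$ above.

Now consider the resolution $\Perm_5\to Y_{5,1}$. The orbit on which $v$ and $\xi$ have disjoint supports with $m$ indices left over has codimension $m+1$. For $m\ge1$ the fibers over it are copies of $\Perm_m$, of dimension $m-1$. Hence the resolution is semismall, and its only relevant strata besides the open one are the twenty torus-fixed points, where $m=3$. These points are permuted transitively with stabilizer $S_3$, which acts trivially on $H^4(\Perm_3)$. The decomposition theorem \cite{BBD} gives $\ch Y_{5,1}=\ch\Perm_5-q^2h_{3,1,1}$.
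\end{exa}

\subsection{Other partial flag varieties}

\begin{proof}[Proof of Theorem \ref{thm:other}]
Put $m=n_u$ and $c=n_1+\dots+n_{u-1}$. By the proof of Proposition \ref{prop:list}, there is $w'\in S_{m+2}$ whose Lusztig variety maps onto $Y^{m+1,1}$. Let $w\in S_n$ act as $w'$ on $c,\dots,c+m+1$ and fix all other letters. By Corollary \ref{cor:image}, the image of $\CY_w$ in $G^{rs}\times\Fl_J$ is a parabolic Lusztig variety. We compute its fiber over a diagonal matrix $X$.

A flag lies in $\CY_w(X)$ if and only if $F_s$ is a coordinate subspace for $s\le c-1$ and for $s\ge c+m+1$, and the induced flag in $F_{c+m+1}/F_{c-1}$ lies in the Lusztig variety of $w'$. The image is therefore a union of copies of $Y^{m+1,1}$. They are indexed by the ordered partitions of $\{1,\dots,n\}$ into blocks of sizes
\[
n_1,\ \dots,\ n_{u-2},\ n_{u-1}-1,\ m+2,\ n_{u+1}-1,\ n_{u+2},\ \dots,\ n_t .
\]
A general point of a copy determines its ordered partition. Indeed, $F_{c-1}$ is then the largest coordinate subspace contained in $F_c$, and $F_{c+m+1}$ is the smallest coordinate subspace containing $F_c$. So the copies are the distinct irreducible components, and the character of their union is
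\[
h_{n_1}\cdots h_{n_{u-2}}\,h_{n_{u-1}-1}\,h_{n_{u+1}-1}\,h_{n_{u+2}}\cdots h_{n_t}\cdot\ch Y_{m+2,1}.
\]
Since $m+1\ge4$, the last factor has a negative coefficient by Theorem \ref{thm:main}. So does the product.
\end{proof}

\section{Permutation bases}\label{sec:perm}

In this section we set $q=1$ and prove Theorem \ref{thm:perm}. We use repeatedly that an integer combination of $h_\lambda$ with at most $k$ parts involves only Schur functions with at most $k$ rows.

\subsection{Four equations}

\begin{proof}[Proof of Theorem \ref{thm:perm}(a)]
Let $V=\IH^*(Y_{n,n-4})$. By Example \ref{exa:small}, all constituents of $V$ have at most three rows, and $\dim V=n^2(n-1)$. For $n\ge29$ this dimension is less than $\binom n4$.

Suppose that $V$ has a permutation basis, and let $\Gamma$ be the stabilizer of a basis vector. Then $\Gamma$ has index less than $\binom n4$. For $n\ge29$, the classification of subgroups of small index \cite[Theorem 5.2B]{DM} implies that, up to conjugacy,
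\[
A_{n-s}\subset\Gamma\subset S_{n-s}\times S_s\qquad\text{for some }s\le3 .
\]
If $\Gamma$ did not contain $S_{n-s}$, then $\C[S_n/\Gamma]$ would contain the sign representation of $S_{n-s}$. It would then have a constituent with at least $n-s>3$ rows. So $\Gamma=S_{n-s}\times\Gamma'$ with $\Gamma'\subset S_s$.

Such a group is a Young subgroup unless $s=3$ and $\Gamma'=A_3$. In that case $\C[S_n/\Gamma]$ has character $h_{n-3}(h_3+e_3)$, which has a constituent with four rows. Hence all stabilizers are Young subgroups and $V$ is $h$-positive. This contradicts Theorem \ref{thm:main}.
\end{proof}

\subsection{The root polytope}

\begin{lem}\label{lem:values}
Let $\chi(\mu)$ be the trace on $\IH^*(Y_{9,1})$ of a permutation of cycle type $\mu$. Then
\[
\chi(9)=9,\qquad\chi(5,4)=40,\qquad\chi(4,4,1)=64 .
\]
\end{lem}

\begin{proof}
At $q=1$ we have $\Pi/H=\sum_{k\ge1}p_k$, by Newton's identity. Write $\Pi^2K_1=(\Pi/H)^2D$ with $D=H^2K_1$, and pair Theorem \ref{thm:formula} with $p_\mu$. We get
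\[
\chi(\mu)=9+\sum_s\mu_s\max(8-\mu_s,0)+\sum_{s\ne t}\mu_s\mu_t\,\langle D,p_{\mu\setminus\{\mu_s,\mu_t\}}\rangle .
\]
The series $D$ has no constant term. The pairing $\langle D,p_c\rangle$ is the coefficient of $h_c$ in $D$. By \eqref{eq:linear}, it is $0$ for $c=1$ and $1$ for $c>1$. The three values are therefore $9$, $9+15+16$ and $9+39+16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}(b)]
Let $V=\IH^*(Y_{9,1})$. By Example \ref{exa:toric} and the decomposition theorem, $V$ is a subrepresentation of $H^*(\Perm_9)$. By \eqref{eq:perm}, every $h_\lambda$ in $\ch\Perm_9$ has at most one part equal to $1$. So all constituents of $V$ have at most five rows.

Suppose that $V$ has a permutation basis. Let $\Gamma\ne S_9$ be the stabilizer of a basis vector, and write $\chi_\Gamma$ for the character of $\C[S_9/\Gamma]$. We claim that
\begin{equation}\label{eq:ineq}
\chi_\Gamma(4,4,1)\ge2\chi_\Gamma(5,4).
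\end{equation}
We may assume that $\Gamma$ contains an element $\sigma$ of cycle type $(5,4)$, since otherwise the right side is zero. Then $\sigma$ is odd and $\sigma^4$ is a $5$-cycle.

If $\Gamma$ were transitive, it would be primitive, because $5$ does not divide the order of $S_3\wr S_3$. By Jordan's theorem, a primitive group of degree $n$ containing a cycle of prime length at most $n-3$ contains $A_n$ \cite[Theorem 3.3E]{DM}. This would force $\Gamma=S_9$. So $\Gamma\subset S_5\times S_4$.

Put $\Gamma_1=\Gamma\cap S_5$. If $\Gamma_1\subset A_5$, then $\C[(S_5\times S_4)/\Gamma]$ contains the sign representation of $S_5$. In that case $V$ contains a representation with character $e_5s_\mu$ for some $\mu\vdash4$, and hence a constituent with at least six rows. So $\Gamma_1$ contains a $5$-cycle and an odd permutation. It is therefore either $S_5$ or the affine group of order $20$. Both groups are their own normalizers in $S_5$, so $\Gamma=\Gamma_1\times\Gamma_2$ with $\Gamma_2\subset S_4$.

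In both cases a $5$-cycle has exactly one fixed point on $S_5/\Gamma_1$, and a $4$-cycle has at least one. Let $k$ be the number of fixed points of a $4$-cycle on $S_4/\Gamma_2$. A permutation of type $(5,4)$ preserves one five-element subset, and a permutation of type $(4,4,1)$ preserves two. Thus $\chi_\Gamma(5,4)=k$ and $\chi_\Gamma(4,4,1)\ge2k$, which proves \eqref{eq:ineq}.

At most $\chi(9)=9$ basis vectors are fixed by all of $S_9$. Summing \eqref{eq:ineq} over the other orbits gives
\[
\chi(4,4,1)\ge2\chi(5,4)-9=71,
\]
contrary to Lemma \ref{lem:values}.
\end{proof}

\appendix
\section{Classes of equivariant families}

We recall some standard consequences of the theory of mixed Hodge modules \cite{Sai} and of \cite{BBD}.

Consider graded-polarizable admissible variations of mixed Hodge structure on dense open subsets of $\CC_n/S_n$. Let $\CK_n$ be the direct limit of their Grothendieck groups as the open subset shrinks. It is a free abelian group on the simple objects. These are pure, so $\CK_n$ is graded by weight. Multiplication by $q$ is the Tate twist by $\Q(-1)$, which raises weights by $2$. Duality of variations gives an involution $u\mapsto u^\vee$ that negates weights.

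The irreducible representation of $S_n$ with character $s_\lambda$ defines a simple self-dual variation of weight $0$. These variations and their Tate twists are pairwise non-isomorphic. They span a copy of $\Lambda_n[q^{\pm1}]$ in $\CK_n$.

Let $p\colon Z\to\CC_n$ be an $S_n$-equivariant morphism, and let $\mathcal F$ be an equivariant complex of mixed Hodge modules on $Z$. We define
\[
\cl(Z,\mathcal F)=\sum_k(-1)^k\,[R^kp_!\mathcal F]\in\CK_n,\qquad\cl(Z)=\cl(Z,\Q).
\]
Intersection complexes are normalized to be $\Q$ in degree $0$ on the smooth locus, so they are pure of weight $0$. Over a dense open subset of the base, $\IC(Z)$ restricts to the intersection complex of each fiber. The following properties hold.

\begin{enumerate}
\item[(A1)] The class is additive over equivariant stratifications. Pulling back to an equivariant vector bundle of rank $k$ multiplies it by $q^k$. Hence pulling back to the complement of the zero section in a line bundle multiplies it by $q-1$. Suppose that $(Z,\mathcal F)$ is induced from a Young subgroup $S_{m_1}\times\dots\times S_{m_t}$, starting from an exterior product of families over the $\CC_{m_s}$ whose classes lie in $\Lambda_{m_s}[q^{\pm1}]$. Then its class is the product of these symmetric functions.

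\item[(A2)] Suppose that the fibers of $Z$ are irreducible of dimension $e>0$. The $k$-th cohomology sheaf of the restriction of $\IC(Z)$ to a section has weights at most $k$. Over a dense open subset of the base it vanishes for $k\ge e$. So the class $g$ of this restriction has weights less than $e$.

\item[(A3)] Suppose in addition that $Z$ is a closed cone in an equivariant vector bundle over $\CC_n$, and that the section is the zero section. The scaling action identifies $Rp_*\IC(Z)$ with the restriction of $\IC(Z)$ to the zero section. By Poincar\'e duality, $R^kp_!\IC(Z)$ is generically isomorphic to $(R^{2e-k}p_*\IC(Z))^\vee(-e)$. Hence $\cl(Z,\IC)=q^eg^\vee$.

\item[(A4)] If $p$ is projective, then $R^kp_*\IC(Z)$ is generically pure of weight $k$, so different degrees cannot cancel in $\cl(Z,\IC)$. If this class lies in $\Lambda_n[q]$, then the odd intersection cohomology of the general fiber vanishes, and the class is the graded Frobenius character of the monodromy.
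\end{enumerate}

\end{document}
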